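# Every deformed Calabi–Yau completion is twisted Calabi–Yau

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller asserted that the deformed Calabi–Yau completion $\Pi_n(A,c)$ of a smooth dg category is Calabi–Yau for every Hochschild class $c$. Yeung disproved this, and proved it when $c$ lifts to negative cyclic homology. We compute the inverse dualizing bimodule for every $c$. The completion is always twisted Calabi–Yau, and its Nakayama automorphism is translation by $Bc$, where $B$ is Connes' operator. We deduce a necessary and sufficient condition for Keller's assertion, and converses to Yeung's theorem. We also construct completions that are bimodule Calabi–Yau but have no Calabi–Yau structure.

## 1. Introduction

### 1.1. Known results

Let $k$ be a commutative ring and $A$ a small, homologically smooth dg $k$-category with cofibrant morphism complexes. For a bimodule $M$, put $M^\vee=\operatorname{RHom}_{A^e}(M,A^e)$. Fix $n\in\mathbb Z$ and a cofibrant replacement $\theta$ of $A^\vee[n-1]$. Then
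$$\operatorname{Hom}_{D(A^e)}(\theta,M[i])\cong HH_{n-1-i}(A,M).\tag{1}$$
Thus a class $c\in HH_{n-2}(A)$ is represented by a closed bimodule map $\delta:\theta\to A$ of degree $1$. The *deformed Calabi–Yau completion*
$$\Pi=\Pi_n(A,c)$$
is the tensor category $T_A(\theta)$ with $\delta$ added to its differential.

A smooth dg category $\Gamma$ is *bimodule $n$-Calabi–Yau* if $\Gamma^\vee[n]\cong\Gamma$ in $D(\Gamma^e)$. Such an isomorphism is automatically self-dual [V, Appendix C]. An *$n$-Calabi–Yau structure* is a class in negative cyclic homology $HN_n(\Gamma)$ whose image in $HH_n(\Gamma)=\operatorname{Hom}(\Gamma^\vee[n],\Gamma)$ is an isomorphism. It is *exact* if it lies in the image of $B:HC_{n-1}(\Gamma)\to HN_n(\Gamma)$.

The main theorem of Keller's paper [K1, Theorem 5.2] states that $\Pi$ is always bimodule $n$-Calabi–Yau. Yeung found a counterexample; see [Y] and the erratum [K2]. The best general result I know of is the following.

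> **Theorem** (Yeung [Y, Theorem 1.1]). If $c$ lifts to $HN_{n-2}(A)$, then $\Pi$ has an $n$-Calabi–Yau structure. If $c\in B(HC_{n-3}(A))$, it has an exact one.

The lifting condition was suggested by work of de Thanhoffer de Völcsey and Van den Bergh [TV]. Bozec, Calaque and Scherotzke [BCS] gave another approach, by Calabi–Yau cospans. These results do not describe $\Pi^\vee$ when $c$ does not lift.

### 1.2. New results

Let $\beta:\theta\to A$ be a closed map of degree $0$ corresponding under (1) to $Bc\in HH_{n-1}(A)$. Define a dg automorphism $\nu$ of $\Pi$ by
$$\nu|_A=\mathrm{id},\qquad \nu(t)=t+\beta(t)\quad(t\in\theta).$$
It commutes with the differential because $\beta$ is closed and $\delta$ takes values in $A$. Write $\Pi_\nu$ for $\Pi$ with its right action twisted by $\nu$.

**Theorem A.** *For all $k$, $A$, $n$ and $c$, the dg category $\Pi$ is smooth and*
$$\Pi^\vee[n]\cong\Pi_\nu\quad\text{in }D(\Pi^e).$$

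In particular $\Pi^\vee$ is always invertible. In prime characteristic $p$ we have $\nu^p=\mathrm{id}$, so the $p$-th tensor power of $\Pi^\vee[n]$ is always $\Pi$.

An element $z$ of the ring $HH^0(A,\Pi)$ defines a morphism $\nabla z:\theta\to\Pi$ in $D(A^e)$, given by $t\mapsto\nu(t)z-zt$ (see §4).

**Theorem B.** *For all $k$, $A$, $n$ and $c$:*

1. *$\Pi$ is bimodule $n$-Calabi–Yau if and only if $\nabla z=0$ for some unit $z\in HH^0(A,\Pi)$.*
2. *For $z\in HH^0(A)$, one has $\nabla z=0$ if and only if $B(z\cap c)$ maps to zero in $HH_{n-1}(A,\Pi)$. In particular, $\Pi$ is bimodule $n$-Calabi–Yau whenever $Bc=0$.*
3. *Suppose $z\in HH^0(A)$ becomes a unit in $HH^0(A,\Pi)$. If $z\cap c$ lifts to $HN_{n-2}(A)$, then $\Pi$ has an $n$-Calabi–Yau structure. If $z\cap c\in B(HC_{n-3}(A))$, it has an exact one.*

The case $z=1$ of part 3 is Yeung's theorem as stated above. We next prove converses.

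**Theorem C.** *Consider any one of the following situations.*

- (i) *$A$ is arbitrary, and $\Gamma=\Pi_n(A[\hbar],\hbar c)$ is the one-parameter family, regarded over $k[\hbar]$.*
- (ii) *$\Gamma=\Pi$, and $HH^i(A,\theta^{\otimes_A j})=0$ for all $i\le0$ and $j\ge1$.*
- (iii) *$\Gamma=\Pi$, $k$ is a field of characteristic zero, and $A$ is a dg algebra with $H^{>0}(A)=0$ and $H^{>m}(A^\vee)=0$, where $m\ge0$ and $n\ge2m+3$.*

*Then, with $z$ ranging over the units of $HH^0(A)$:*

- (a) *$\Gamma$ is bimodule $n$-Calabi–Yau if and only if $B(z\cap c)=z'\cap c$ for some $z$ and some $z'\in HH^{-1}(A)$.*
- (b) *$\Gamma$ has an $n$-Calabi–Yau structure if and only if some $z\cap c$ lifts to $HN_{n-2}(A)$.*
- (c) *When $\mathbb Q\subset k$, it has an exact one if and only if some $z\cap c$ lies in $B(HC_{n-3}(A))$.*

Corollary 6 gives explicit criteria for every $n$ when $A$ is a twisted Calabi–Yau domain. For a single $\Pi$ outside these cases, Theorem B still decides the bimodule property, but I do not claim that the condition in (b) is necessary.

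Finally, Theorem B reaches algebras that Yeung's theorem cannot reach through any presentation.

**Theorem D.** *There are smooth dg algebras $A$ and classes $c$ with $Bc=0$ such that $\Pi_n(A,c)$ is bimodule $n$-Calabi–Yau and has no Calabi–Yau structure of any dimension. Such examples exist:*

1. *over every field, for every $n\ge2$;*
2. *over every field of characteristic zero, for $n=902$, with $\Pi$ free as a graded algebra on finitely many generators of negative cohomological degree.*

The algebra in part 2 equals its degreewise completion. So Van den Bergh's theorem that complete Calabi–Yau algebras are exact [V, Theorem A] does not extend from algebras to dg algebras.

**Sources of ideas.** Dualizing the two-term resolution of $\Pi$ is Keller's strategy [K1]. The new point is to compute exactly how its differential fails to be antisymmetric. Applying $B$ to the Casimir element comes from [Y] and [K2]. Nakayama automorphisms involving translations are known for Ore extensions [LWW], with a divergence formula over polynomial rings [LM].

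## 2. Preliminaries

Degrees are cohomological, $H_i=H^{-i}$, and the Koszul sign rule is in force. We write as if $A$ had one object. For a dg category, tensor products are sums over composable strings and $1$ denotes identity morphisms; the arguments are unchanged.

Juxtaposition of bimodules means $\otimes_A$, and $M_\natural=M/[A,M]$. The groups $HN$, $HP$ and $HC$ of a mixed complex are formed with the differential $b+uB$.

### 2.1. Duality

Let $R$ be a dg category with cofibrant morphism complexes. For $R$-bimodules put
$$Y\odot X=Y\otimes_{R^e}X,$$
and let $\tau:Y\odot X\to X\odot Y$ be the flip. If $X$ is cofibrant and perfect, there is a natural isomorphism
$$H_r(Y\odot X)\cong\operatorname{Hom}_{D(R^e)}(X^\vee[r],Y),\qquad\gamma\mapsto\gamma^\sharp.$$
Naturality means $((g\odot f)\gamma)^\sharp=g\,\gamma^\sharp f^\vee$.

Call $\gamma$ *nondegenerate* if $\gamma^\sharp$ is invertible. In that case $g\mapsto(g\odot1)\gamma$ is a bijection $\operatorname{Hom}(Y,Z[i])\to H_{r-i}(Z\odot X)$ for every $Z$. If $X$ and $Y$ are both cofibrant and perfect, nondegeneracy is preserved by $\tau$, which dualizes $\gamma^\sharp$, and by induction along dg functors.

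### 2.2. The bar resolution

Let $P=A\otimes T(s\bar A)\otimes A$ be the normalized bar resolution, with $|s|=-1$ and $d[a]=a[\,]-[\,]a-[da]$. It is cofibrant, being a summand of the unnormalized one. It has an augmentation $\varepsilon:P\to A$ and a deconcatenation coproduct $\Delta:P\to PP$.

The Hochschild complex is $C(A,M)=(MP)_\natural$. On $C(A)=P_\natural$, Connes' operator is
$$B(a_0[a_1|\cdots|a_r])=\sum_{i=0}^r\pm\,1[a_{i+1}|\cdots|a_r|a_0|\cdots|a_i],$$
with the Koszul sign for permuting the elements $sa_j$.

Define a bimodule map $h:PP\to P$ of degree $-1$ by suspending the middle factor. For bar words $U,V$,
$$h\big(a[U]\,a'\,[V]a''\big)=(-1)^{|a|+|U|}\,a[U|a'|V]a''.$$

**Lemma 1.** *We have $dh+hd=\varepsilon\otimes1-1\otimes\varepsilon$ and $h\Delta=0$. After applying $(-)_\natural$, we have $h\tau\Delta=B$.*

*Proof.* In $dh+hd$, the terms in which $a'$ is not multiplied with a neighbour cancel in pairs. So do those in which it is multiplied with an entry of $U$ or $V$. If $U$ is empty, the term $aa'[V]a''$ remains. If $V$ is empty, the term $-a[U]a'a''$ remains. This proves the first identity.

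The second holds because the middle factor in $\Delta$ is $1$ and $P$ is normalized.

For the third, a splitting $a_0[U|V]$ contributes $(-1)^{(|a_0|+|U|)|V|}[V]a_0[U]$ to $\tau\Delta$. Applying $h$ gives $(-1)^{(|a_0|-1+|U|)|V|}[V|a_0|U]$, which is the corresponding term of $B$. ∎

### 2.3. The Casimir cycle

Choose a cycle $\kappa\in(\theta P)_\natural$ of homological degree $n-1$ such that $\kappa^\sharp$ is the given isomorphism $A^\vee[n-1]\cong\theta$. The bijection (1) is $f\mapsto f_*\kappa$. We represent $c$ by the cycle $\delta_*\kappa$. Then $\beta_*\kappa$ is homologous to $Bc$.

Since $\tau\kappa$ is nondegenerate, it gives natural isomorphisms
$$HH^i(A,M)\cong H_{n-1-i}\big((M\theta)_\natural\big).\tag{2}$$
The cap product with $z\in HH^i(A)$ is induced by the corresponding endomorphism of $P$. So for $M=A$, (2) is $z\mapsto\varepsilon_*(z\cap\kappa)$, up to a sign depending on $i$. Here $\varepsilon_*:C(A,\theta)\to\theta_\natural$ is a quasi-isomorphism because $\theta$ is cofibrant. By naturality,
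$$\delta_*(z\cap\kappa)=\pm z\cap c.\tag{3}$$

## 3. Proof of Theorem A

Tensor length filters $\Pi$ with subquotients $\theta^j$. Hence $\Pi$ is cofibrant as a left and as a right $A$-module. Put
$$X_1=\Pi\theta\Pi,\qquad X_0=\Pi P\Pi.$$
These are cofibrant perfect $\Pi$-bimodules, and $\varepsilon$ induces a quasi-isomorphism $\pi:X_0\to\Pi\Pi$.

The standard exact sequence of a tensor algebra reads
$$0\to X_1\xrightarrow{\ \alpha\ }\Pi\Pi\to\Pi\to0,\qquad\alpha(t)=t\otimes1-1\otimes t.$$
The map $\alpha$ is closed because $\delta(t)\otimes1=1\otimes\delta(t)$. Transporting the sequence along $\nu$ in the right-hand factor gives the exact sequence
$$0\to X_1\xrightarrow{\ \alpha_\nu\ }\Pi\Pi\xrightarrow{\ x\otimes y\,\mapsto\,x\nu(y)\ }\Pi_\nu\to0,\qquad\alpha_\nu(t)=\nu(t)\otimes1-1\otimes t.$$
Indeed, $(1\otimes\nu)\,\alpha_\nu(x\otimes t\otimes y)=\alpha(x\otimes t\otimes\nu(y))$.

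Lifting $\alpha$ and $\alpha_\nu$ through $\pi$ gives triangles
$$X_1\xrightarrow{\tilde\alpha}X_0\to\Pi\xrightarrow{\partial}X_1[1],\qquad X_1\xrightarrow{\tilde\alpha_\nu}X_0\xrightarrow{\mu}\Pi_\nu\to X_1[1].\tag{4}$$
The first shows that $\Pi$ is smooth. From now on $\odot$ is taken over $\Pi$. The cycle $\kappa$ induces a nondegenerate cycle of $X_1\odot X_0$, still denoted $\kappa$.

**Proposition 2.** *In $H_{n-1}(X_0\odot X_0)$ we have*
$$\tau(\tilde\alpha\odot1)\kappa=-(\tilde\alpha_\nu\odot1)\kappa.$$

*Proof.* Write $K=X_0\odot X_0=(\Pi P\Pi P)_\natural$. The flip $\tau$ exchanges the two blocks $\Pi P$. Applying $\varepsilon$ to the first $P$ gives a quasi-isomorphism
$$p=\pi\odot1:K\to C(A,\Pi\Pi).$$
It suffices to find a cycle $\eta\in K$ such that $p\eta=\alpha_*\kappa$ and $p\tau\eta$ is homologous to $-(\alpha_\nu)_*\kappa$.

Let $K_0=(PP)_\natural\subset K$. On $K_0$ we have $p=\varepsilon\otimes1$ and $p\tau=1\otimes\varepsilon$. The map $p:K_0\to C(A)$ is a surjective quasi-isomorphism, so its kernel is acyclic.

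Write $\kappa=\sum t\otimes x$ and $\Delta x=\sum x'\otimes x''$, and put
$$\lambda=\sum t\otimes x'\otimes1\otimes x''\in K.$$
Since $\kappa$ is a cycle for the undeformed differential, $d\lambda=\Delta c\in K_0$. The counit identities give
$$p\lambda=\sum(t\otimes1)\otimes x,\qquad p\tau\lambda=\sum(1\otimes t)\otimes x.$$
Thus $p(1-\tau)\lambda=\alpha_*\kappa$.

The cycle $(1-\tau)\Delta c$ lies in the kernel of $p|_{K_0}$. Choose $v\in K_0$ with
$$pv=0,\qquad dv=(1-\tau)\Delta c.$$
Then $\eta=(1-\tau)\lambda-v$ is a cycle, and
$$p\eta=\alpha_*\kappa,\qquad p\tau\eta=-\alpha_*\kappa-p\tau v.$$
By Lemma 1,
$$-p\tau v=(p-p\tau)v=dhv+h(1-\tau)\Delta c=dhv-Bc.$$
So $p\tau\eta$ is homologous to $-\alpha_*\kappa-\beta_*\kappa=-(\alpha_\nu)_*\kappa$. ∎

Since $\tau(\tilde\alpha\odot1)\kappa=(1\odot\tilde\alpha)\tau\kappa$, the proposition says that
$$\tilde\alpha_\nu\circ\kappa^\sharp=-(\tau\kappa)^\sharp\circ\tilde\alpha^\vee:\ X_0^\vee[n-1]\to X_0.$$
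Both $\kappa^\sharp:X_0^\vee[n-1]\to X_1$ and $(\tau\kappa)^\sharp:X_1^\vee[n-1]\to X_0$ are isomorphisms. Dualizing the first triangle in (4) gives
$$X_0^\vee[n-1]\xrightarrow{\tilde\alpha^\vee}X_1^\vee[n-1]\xrightarrow{\pm\partial^\vee}\Pi^\vee[n]\to X_0^\vee[n].$$
Comparing with the second triangle in (4), we obtain an isomorphism $\phi:\Pi^\vee[n]\to\Pi_\nu$ satisfying
$$\phi\circ\partial^\vee=\pm\,\mu\circ(\tau\kappa)^\sharp.\tag{5}$$
This proves Theorem A. ∎

**Example.** Let $A=k\langle x_1,\dots,x_r\rangle$, let $n=2$, and let $c$ be the class of $a\in A$. Take $\theta$ with generators $y_i$ of degree $0$ and $w$ of degree $-1$, and take $\kappa=\sum y_i[x_i]+w[\,]$. In $\Pi$ we have $dw=\sum[x_i,y_i]+a$. Theorem A gives $\nu(y_i)=y_i+\partial_ia$, where $\partial_i$ is the cyclic derivative. For $r=1$ this agrees with the known Nakayama automorphism $y\mapsto y+a'(x)$ of $k\langle x,y\rangle/(yx-xy-a(x))$; see [LM].

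## 4. Proof of Theorem B

By adjunction,
$$HH^0(A,\Pi)=\operatorname{Hom}_{D(\Pi^e)}(X_0,\Pi).$$
This is also the endomorphism ring of $\Pi$ in the derived category of $A$-$\Pi$-bimodules. Hence $z$ is a unit if and only if $z(1)\in H^0(\Pi)$ is a unit. The same holds for $HH^0(A)$ and $H^0(A)$. We define
$$\nabla z=z\circ\tilde\alpha_\nu\in\operatorname{Hom}_{D(\Pi^e)}(X_1,\Pi)=\operatorname{Hom}_{D(A^e)}(\theta,\Pi).$$

Using (2), define the *symbol* map
$$\sigma:HH_n(\Pi)\xrightarrow{\ 1\odot\partial\ }H_{n-1}\big((\Pi\theta)_\natural\big)\cong HH^0(A,\Pi).$$

**Lemma 3.** *The image of $\sigma$ is $\ker\nabla$. A class $\omega\in HH_n(\Pi)$ is nondegenerate if and only if $\sigma(\omega)$ is a unit.*

*Proof.* By definition, $\sigma(\omega)\circ(\tau\kappa)^\sharp=\pm\omega^\sharp\circ\partial^\vee$. By (5),
$$\sigma(\omega)=\pm(\omega^\sharp\phi^{-1})\circ\mu.$$
As $\omega$ varies, $\omega^\sharp\phi^{-1}$ runs through all morphisms $\Pi_\nu\to\Pi$. The second triangle in (4) now gives the first claim.

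As a morphism of left modules, $\omega^\sharp\phi^{-1}$ is right multiplication by $\pm\sigma(\omega)(1)$. It is invertible exactly when this element is a unit. ∎

This proves Theorem B(1). For the other parts we compute $\sigma$ on chains.

Let $D:\Pi\to X_1$ be the derivation with $D|_A=0$ and $D(t)=1\otimes t\otimes1$. It commutes with the differentials, and $\alpha D(y)=y\otimes1-1\otimes y$. Let $P(\Pi)$ be the normalized bar resolution of $\Pi$. The formulas
$$[\,]\mapsto1\otimes1,\qquad[y]\mapsto sD(y),\qquad\text{longer words}\mapsto0$$
therefore define a map $P(\Pi)\to\operatorname{cone}(\alpha)$ of resolutions of $\Pi$. Its restriction to $X_0\subset P(\Pi)$ is $\pi$. So it induces a quasi-isomorphism $P(\Pi)/X_0\to X_1[1]$, and the composite $P(\Pi)\to X_1[1]$ represents $\partial$.

The inclusion $X_0\subset P(\Pi)$ is graded split. Hence its quotient is h-projective, and the quasi-isomorphism just obtained is a homotopy equivalence. Applying $\Pi\odot-$ proves the following.

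**Lemma 4.** *The symbol is induced by a quasi-isomorphism*
$$\sigma:C(\Pi)/C(A,\Pi)\longrightarrow(\Pi\theta)_\natural[1],$$
*which sends $y_0[y_1]$ to $y_0\odot sD(y_1)$ and vanishes in all other bar lengths.* ∎

Put $E=C(A,\theta)$, with differential $b_0$, and view it as a graded submodule of $C(\Pi)$. For $x\in E$ the definitions give
$$bx=b_0x+\delta_*x,\qquad\sigma(x)=0,\qquad\sigma(Bx)=s\,\varepsilon_*x.\tag{6}$$

Let $z\in HH^0(A)$, and let $y\in E$ be a $b_0$-cycle representing $z\cap\kappa$. Then $bBy=-B\delta_*y$ lies in $C(A)$. So $By$ is a cycle of $C(\Pi)/C(A,\Pi)$, and its symbol is the image of $z$. By Lemma 4, $z$ lies in the image of $\sigma$ if and only if the connecting homomorphism kills $By$. By (3), this means that $B(z\cap c)$ vanishes in $HH_{n-1}(A,\Pi)$. Together with Lemma 3, this proves Theorem B(2).

Let $F_j\subset C(\Pi)$ be the mixed subcomplex spanned by chains with at most $j$ factors from $\theta$, and put $\mathrm{gr}_j=F_j/F_{j-1}$. Then $F_0=C(A)$, and $\mathrm{gr}_j$ is the part of weight $j$ of the mixed complex for $\delta=0$. Lemma 4 for $\delta=0$ gives triangles
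$$C(A,\theta^j)\to\mathrm{gr}_j\xrightarrow{\ \sigma\ }(\theta^j)_\natural[1]\to C(A,\theta^j)[1]\qquad(j\ge1).\tag{7}$$
In particular, a class in $H_n(F_1)$ has a symbol in $H_{n-1}(\theta_\natural)\cong HH^0(A)$. This lifts the symbol of its image in $HH_n(\Pi)$.

**Proposition 5.** *Let $z\in HH^0(A)$.*

- (a) *$z$ is the symbol of a class in $H_n(F_1)$ if and only if $B(z\cap c)=z'\cap c$ for some $z'\in HH^{-1}(A)$.*
- (b) *It is the symbol of a class coming from $HN_n(F_1)$ if and only if $z\cap c$ lifts to $HN_{n-2}(A)$.*
- (c) *It is the symbol of a class in $B(HC_{n-1}(F_1))$ if and only if $z\cap c\in B(HC_{n-3}(A))$.*

*Proof.* The inclusion $E\subset\mathrm{gr}_1$ extends to a map from the free mixed complex $E\oplus BE$ on $E$. By (6) and (7), this map is a quasi-isomorphism. Hence
$$H_n(\mathrm{gr}_1)=H_n(E)\oplus BH_{n-1}(E),$$
$$HN_n(\mathrm{gr}_1)=BH_{n-1}(E),\qquad HC_{n-1}(\mathrm{gr}_1)=H_{n-1}(E),\qquad HP_*(\mathrm{gr}_1)=0.$$
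The classes in $H_n(\mathrm{gr}_1)$ with symbol $z$ are the classes $x+By$, where $y=z\cap\kappa$ and $x=z'\cap\kappa$ with $z'\in HH^{-1}(A)$.

By (6), the connecting maps of $0\to C(A)\to F_1\to\mathrm{gr}_1\to0$ in the three theories are
$$\begin{aligned}
x+By&\longmapsto\delta_*x-B\delta_*y&&\in HH_{n-1}(A),\\
By&\longmapsto-B\delta_*y&&\in HN_{n-1}(A),\\
y&\longmapsto I\delta_*y&&\in HC_{n-2}(A).
\end{aligned}$$
Part (a) follows from (3). Parts (b) and (c) follow from (3) and the exact sequences
$$HN_{n-2}\to HH_{n-2}\xrightarrow{B}HN_{n-1},\qquad HC_{n-3}\xrightarrow{B}HH_{n-2}\xrightarrow{I}HC_{n-2}.\qquad∎$$

Proposition 5 and Lemma 3 prove Theorem B(3). ∎

## 5. Proof of Theorem C

**Situation (i).** Give $A$ weight $0$, and give $\theta$ and $\hbar$ weight $1$. The differential of $\Gamma$ preserves weights. The summand of weight $1$ in its mixed complex over $k[\hbar]$ is isomorphic to $F_1$, by setting $\hbar=1$. The symbol lowers weight by one.

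If a unit $z$ satisfies one of the three conditions, Proposition 5 gives a class of the required kind in this summand with symbol $z$. It is nondegenerate by Lemma 3, applied over $k[\hbar]$.

Conversely, let $\omega$ be a nondegenerate class of one of the three kinds. Its component of weight $1$ is a class of the same kind for $F_1$. The symbol $z$ of this component is the image of $\sigma(\omega)$ under the projection $\Gamma\to A$ onto weight zero. So $z$ is a unit, and Proposition 5 gives the required condition.

**Situations (ii) and (iii).** Sufficiency again follows from Proposition 5 and Lemma 3. For necessity, put $Q=C(\Pi)/F_1$. It is enough to prove two statements:

- $H_n(Q)=HN_n(Q)=0$, and $HC_{n-1}(Q)=0$ when $\mathbb Q\subset k$.
- An element of $HH^0(A)$ that becomes a unit in $HH^0(A,\Pi)$ is a unit.

Indeed, by the first, every class of each of the three kinds comes from $F_1$. By the second, its symbol in $HH^0(A)$ is a unit if the class is nondegenerate. Proposition 5 then applies. Below we use $C(A,\theta^j)\simeq(\theta^j)_\natural$, which holds because $\theta^j$ is cofibrant for $j\ge1$.

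*In situation (ii)*, formula (2) gives $H_i((\theta^j)_\natural)=0$ for $i\ge n-1$ and $j\ge2$. By (7), $H_i(\mathrm{gr}_j)=0$ for $i\ge n$ and $j\ge2$. Hence $H_i(Q)=0$ for $i\ge n$. A negative cyclic cycle of degree $n$ has coefficients in degrees $n,n+2,\dots$. These can be removed successively by boundaries, so $HN_n(Q)=0$.

If $\mathbb Q\subset k$, the periodicity operator $S$ vanishes in positive weight, by the Cartan homotopy formula for the Euler derivation ([G], [L, §4.1]). So $HC_{n-1}(\mathrm{gr}_j)$ embeds in $H_n(\mathrm{gr}_j)=0$ for $j\ge2$. As $HC$ commutes with filtered colimits, $HC_{n-1}(Q)=0$.

Finally, $HH^i(A,\Pi/A)=0$ for $i\le0$. So $HH^0(A)\to HH^0(A,\Pi)$ is a ring isomorphism.

*In situation (iii)*, $\theta$ has homology in homological degrees $\ge n-1-m\ge2$. For $j\ge2$, the complex $(\theta^j)_\natural$ therefore has homology in degrees $\ge2(n-1-m)\ge n+1$. By (7) the same holds for $Q$. Thus $H_n(Q)=HC_{n-1}(Q)=0$.

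The map $A\to\Pi$ is bijective on $H_0$, which proves the statement about units. It is also surjective on $H_1$. We now use Goodwillie's theorem [G, §IV.2]:

> Over a field of characteristic zero, a map of dg algebras with homology in nonnegative homological degrees that is bijective on $H_0$ and surjective on $H_1$ induces an isomorphism on $HP$.

It gives $HP_*(C(\Pi)/F_0)=0$. Since $HP_*(\mathrm{gr}_1)=0$, we get $HP_*(Q)=0$. The exact sequence $HC_{n-1}(Q)\to HN_n(Q)\to HP_n(Q)$ gives $HN_n(Q)=0$. ∎

**Corollary 6.** *Let $A$ be an ordinary homologically smooth algebra over a field. Suppose that $A$ is a domain and that $A^\vee\cong U[-d]$ for an invertible bimodule $U$. Then, for every $n$ and $c$:*

- *$\Pi$ is bimodule $n$-Calabi–Yau if and only if $B(zc)=0$ for some central unit $z$ of $A$;*
- *$\Pi$ has an $n$-Calabi–Yau structure if and only if some such $zc$ lifts to $HN_{n-2}(A)$.*

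*Proof.* For ordinary bimodules $M$ we have $HH^i(A,M)=0$ for $i<0$ and $HH_i(A,M)=0$ for $i>d$. If $n\le d$, we are therefore in situation (ii), with $HH^{-1}(A)=0$. If $n\ge d+2$, every $c$ lifts, and all four conditions hold.

Let $n=d+1$. Then $\Pi$ has cohomology only in degree $0$, and $H^0(\Pi)$ is filtered with associated graded ring $T_A(U)$. This ring is a domain, because it lies in the strongly graded ring $\bigoplus_{j\in\mathbb Z}U^{\otimes j}$, whose part of degree zero is a domain. So the units of $HH^0(A,\Pi)$ are the central units of $A$.

The map $HH_d(A)\to HH_d(A,\Pi)$ is injective, since $HH_{d+1}(A,\Pi/A)=0$. Parts 1 and 2 of Theorem B now give the first assertion. If $B(zc)=0$, then $zc$ lifts, because the remaining obstructions lie in $HH_{>d}(A)=0$. Part 3 gives the second assertion. ∎

For a smooth connected affine variety in characteristic zero, $c$ is an $(n-2)$-form. Both conditions then say that $d(zc)=0$ for an invertible function $z$.

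## 6. Proof of Theorem D

In both examples we show that $Bc=0$, that no unit multiple of $c$ lifts to $HN$, and that situation (ii) or (iii) holds. Theorems B and C then show that $\Pi$ is bimodule $n$-Calabi–Yau with no $n$-Calabi–Yau structure.

In both examples the cohomology of $\Pi$ is nonzero and bounded on one side. So $\Pi$ is not isomorphic to a nontrivial shift of itself, which excludes all other dimensions.

### 6.1. An example over any field

Let $N$ be the integral Heisenberg group. Its centre is generated by a commutator $g$, and $N/\langle g\rangle=\mathbb Z^2$. Given $n\ge2$, choose $r\ge0$ with $2r\ge n-2$. Let $\Lambda$ be the product of $r$ copies of the fundamental group of a closed oriented surface of genus two. Put
$$G=N\times\Lambda,\qquad A=kG.$$

The group $G$ is the fundamental group of a closed oriented aspherical manifold of dimension $d=3+2r>n$. Hence $A$ is smooth and $A^\vee\cong A[-d]$ (see [D, §5]). So $\theta^j\simeq A[-j(d+1-n)]$, and situation (ii) holds.

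The finite conjugacy classes of $G$ are the singletons $\{g^a\}$. Thus $HH^0(A)=k[g^{\pm1}]$, and its units are the nonzero scalar multiples of powers of $g$.

We use Burghelea's computation ([Bu], [L, Chapter 7]). The mixed complex of $kG$ is a direct sum over conjugacy classes. For the summand of the central element $g^a$:

- Hochschild homology is $g^aH_*(G;k)$.
- $B$ is, up to sign, the Pontryagin product with the class of $g^a$.
- If $a\ne0$, cyclic homology is $H_*(G/\langle g^a\rangle;k)$, and $I$ is induced by the quotient map.

Choose $0\ne\gamma\in H_{n-2}(\Lambda;k)\subset H_{n-2}(G;k)$ and put
$$c=(1+g)\gamma.$$
We have $B(g^a\gamma)=\pm g^a([g^a]\times\gamma)=0$, because $g^a$ vanishes in $H_1(N;k)$. Hence $Bc=0$.

Suppose that $g^ic=g^i\gamma+g^{i+1}\gamma$ lifts to $HN$. Then both components lift. Choose $a\in\{i,i+1\}$ that is nonzero in $k$. The cyclic homology of that summand is
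$$H_*(G/\langle g^a\rangle;k)\cong H_*(\mathbb Z^2\times\Lambda;k),$$
because the finite group $\langle g\rangle/\langle g^a\rangle$ has order invertible in $k$.

This homology vanishes in large degrees. A class coming from $HN$ lies in the image of every power of $S$, so $I(g^a\gamma)=0$. But $I(g^a\gamma)$ projects to $\gamma\ne0$ in $H_{n-2}(\Lambda;k)$. This contradiction proves part 1.

### 6.2. An example with generators of negative degree

Let $k$ be a field of characteristic zero. **In this subsection all degrees are homological.** The construction is modelled on the failure of the Poincaré lemma for non-quasi-homogeneous singularities [R]. Put $q=180$.

**Step 1: a cycle that no derivation rescales.** Let $O_0$ be the free graded commutative algebra on generators
$$a_1,\ a_2,\ a_3,\ a_4,\ x,\ y,\ \xi\quad\text{of degrees}\quad11,\ 13,\ 15,\ 17,\ 18,\ 20,\ 25.$$
Set $d\xi=a_1a_2$, and let the other generators be cycles. The element
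$$f=x^{10}+y^9+a_1a_3x^3y^5+a_2a_3x^4y^4+a_1a_4x^4y^4+a_3a_4x^6y^2+a_1\xi x^8$$
is a cycle of degree $q$. We claim that there is no closed derivation $v$ of degree $0$ such that $v(f)-f$ is a boundary.

Each generator $e$ spans the part of $O_0$ of its degree. So we may write $v(e)=(\deg(e)/q+\rho_e)\,e$ with $\rho_e\in k$. Boundaries lie in the ideal $(a_1a_2)$, which contains none of the monomials of $f$. Hence $v(f)=f$. This gives
$$\rho_x=\rho_y=0,$$
$$\rho_{a_1}+\rho_{a_3}=\rho_{a_2}+\rho_{a_3}=\rho_{a_1}+\rho_{a_4}=\rho_{a_3}+\rho_{a_4}=\rho_{a_1}+\rho_\xi=0.$$
So all $\rho_e$ vanish. Then $vd\xi=dv\xi$ forces $24=25$, which proves the claim.

**Step 2: a nonzero class killed by $B$.** Let $\mathcal T=\operatorname{Der}(O_0)$. It is a finitely generated semifree $O_0$-module with generators in degrees $\ge-25$. Form the Koszul algebra
$$O_1=\operatorname{Sym}_{O_0}(\mathcal T[q+1]),\qquad d(sv)=v(f)-s[d,v],$$
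where $s$ now denotes the shift by $q+1$.

A product of two new generators has degree at least $312$. So in degrees $\le q+1$, the complex $O_1$ is the cone of $v\mapsto v(f)$. By Step 1, $[f]\ne0$ in $H_q(O_1)$.

The de Rham differential of $f$, viewed in $O_1\otimes_{O_0}\Omega^1_{O_0}=\operatorname{Hom}_{O_0}(\mathcal T,O_1)$, is the map $v\mapsto v(f)$. This is the boundary of $v\mapsto sv$. The Hochschild–Kostant–Rosenberg theorem for free graded commutative dg algebras [L, §5.4] identifies $B$ with the de Rham differential. Hence $Bf=0$ in $HH_{q+1}(O_1)$.

Put $O=O_1^{\otimes5}$, and let $\varphi=f_1+\dots+f_5$ be the sum of the five copies of $f$. Then $B\varphi=0$. Also $[\varphi^5]\ne0$, since its Künneth component in $H_q(O_1)^{\otimes5}$ is $5!\,[f]^{\otimes5}$.

**Step 3: a finite noncommutative model.** Choose a minimal model $R=(T(V),d)\to O$ as an associative dg algebra. The space $V$ is concentrated in positive degrees and is finite-dimensional in each degree. Let $w\in R$ be a cycle representing $[\varphi]$. Put
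$$A'=T(V_{\le q+2})\subset A=T(V_{\le2q+3}),\qquad c=[w^5]\in HH_{900}(A),\qquad n=902.$$

The bimodule resolution $\operatorname{cone}(A\otimes V_{\le2q+3}\otimes A\to A\otimes A)$ has finitely many generators, of degrees at most $m=2q+4=364$. So $A$ is smooth, and situation (iii) holds because $902\ge2m+3$. Take $\theta$ to be the shifted dual of this resolution. Then $\Pi$ is free on finitely many generators of positive homological degree.

**Step 4: $Bc=0$.** The cycle $Bw$ bounds a Hochschild chain of $R$ of degree $q+2$. Such a chain lies in $C(A')$. So $Bw=0$ in $HH_*(A')$.

The map $\operatorname{Der}(A',R)\to\operatorname{Der}(A',O)$ is a quasi-isomorphism because $A'$ is cofibrant. It kills the inner derivation $[w,-]$ because $O$ is commutative. Hence $[w,-]=[d,D]$ for a derivation $D:A'\to R$ of degree $q+1$.

The image of $D$ in $\operatorname{Der}(A',O)$ is a cycle. After subtracting a cycle from $D$, we may assume that this image is a boundary. Then $D(w)$ is a cycle that bounds in $O$, and hence in $R$. For degree reasons, $D(A')\subset A$ and $D(w)$ bounds in $A$.

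With the appropriate sign, the pair $(w,D)$ is thus a Hochschild cocycle. It defines a class $\zeta\in HH^{-q}(A',A)$. Pull it back along $k[t]\to A'$, $t\mapsto w$, where $t$ has degree $q$. In the two-term Hochschild cochain complex of $k[t]$, the pullback is $(w,\pm D(w))$, which is cohomologous to $(w,0)$. So it is the image of the central element $t\in HH^{-q}(k[t])$.

In $HH_*(k[t])$ we have $B(t^5)=5t^4\cap Bt$. By naturality of cup and cap products, $B(w^5)\in HH_*(A)$ is the image of
$$5\,\zeta^4\cap Bw\in HH_*(A',A).$$
This is zero, so $Bc=0$.

**Step 5: no unit multiple of $c$ lifts.** The class $c$ has a representative of bar length zero. So $z\cap c=z(1)c$ for $z\in HH^0(A)$, where $z(1)\in H_0(A)=k$. It suffices to treat $c$ itself.

Projection to bar length zero, followed by $A\to O$, is a map of mixed complexes $C(A)\to(O,d,0)$. It induces
$$HP_{900}(A)\to\prod_iH_{900+2i}(O)\,u^i.$$
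A lift of $c$ would map to a series with constant coefficient $[\varphi^5]\ne0$. But Goodwillie's theorem, applied to the augmentation $A\to k$, gives $HP_*(A)=HP_*(k)$. So the image of this map is $k\,u^{-450}$. This contradiction proves part 2. ∎
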